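\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Pro}[Le]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Le]{Remark}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Linear equivalence for barycentric refinement schemes]
{A short proof of linear equivalence for barycentric refinement schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O.~Ebner proved that a multivariate barycentric subdivision scheme with
nonnegative mask converges on all Hadamard spaces precisely when it converges
for real data. We give a short proof which starts from the definitions and
quotes no other result. A single local inequality, obtained by induction, shows
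both that neighboring data points approach each other and that they approach a
continuous function. Neither nonlinear conditional expectations nor a
comparison scheme are needed. The same argument applies to other averaging rules
on complete metric spaces.
\end{abstract}

\maketitle

\section*{Introduction and main results}

A linear subdivision scheme with nonnegative mask refines data by taking
weighted means. Such means exist in every Hadamard space, so the scheme can be
run on positive definite matrices or on points of a tree as well as on numbers.
A theorem of O.~Ebner \cite{Ebner} says that convergence survives this change of
setting. The purpose of this article is to prove it in an elementary way.

We first fix the terminology. A \emph{refinement scheme} on a metric space
$(X,d)$ is a self-map $S$ of the set $\ell^\infty(\Z^s,X)$ of bounded
$X$-valued sequences. It \emph{converges} if each $x\in\ell^\infty(\Z^s,X)$
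admits a continuous $f:\R^s\to X$ with
\begin{equation}\label{eqn:converge}
\lim_{n\to\infty}\ \sup_{j\in\Z^s}d\big(f(2^{-n}j),S^nx_j\big)=0,
\end{equation}
where $S^nx_j$ stands for $(S^nx)_j$. A \emph{mask} is a finitely supported
sequence $(a_i)_{i\in\Z^s}$ of nonnegative reals such that $\sum_ja_{i-2j}=1$
for every $i$. On a Hadamard space it defines the \emph{barycentric scheme}
\begin{equation}\label{eqn:sub}
Sx_i=\argmin_{z\in X}\sum_{j\in\Z^s}a_{i-2j}\,d^2(x_j,z).
\end{equation}
For $X=\R$ this is the \emph{linear scheme} $\widetilde Sx_i=\sum_ja_{i-2j}x_j$.

Convergence of \eqref{eqn:sub} for particular classes of masks was obtained in
\cite{WNW} on manifolds and in \cite{Ebner0} on Hadamard spaces. The general
answer, called \emph{linear equivalence}, is Theorem~1 of \cite{Ebner}; see also
\cite{Ebner2}.

\begin{Th}[Ebner]\label{Th:main}
For every $s\geq1$ and every mask on $\Z^s$, the following are equivalent:
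\begin{itemize}
\item[(i)] The linear scheme converges.
\item[(ii)] The barycentric scheme converges on every Hadamard space.
\end{itemize}
\end{Th}

The proof in \cite{Ebner} has three stages. First, $S^n$ is represented as an
iterated nonlinear conditional expectation along a Markov chain, which makes the
conditional Jensen inequality of K.-T.~Sturm \cite{Sturm2} available. Second, a
contraction estimate is derived from this inequality and from the partition of
unity formed by the translates of the refinable function. Third, a perturbation
theorem compares $S$ with a nonlinear tensor product scheme whose convergence is
taken from \cite{Ebner0}.

We know of no other proof, but later work offers a substitute for the third
stage, namely the criterion of N.~Dyn and N.~Sharon that contractive,
displacement-safe schemes converge \cite{DS,DS2}. Its multivariate form
\cite[Lemma~4]{Wallner} can be applied to a power of $S$. It is proved by
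summing displacements along chains of dyadic points and then extending the
resulting H\"older function to $\R^s$.

The proof below is shorter than either route at each stage. The first stage
becomes an induction on finite sums (Lemma~\ref{Le:window}). In the second, the
Cauchy--Schwarz inequality replaces the partition of unity and the error terms
that come with it (Lemma~\ref{Le:shrink}). The third needs no convergence
criterion: by Lemma~\ref{Le:window} again, the local diameter of the data at
one level bounds their distance to \emph{all} later levels, so there is nothing
to sum. Since curvature enters through one inequality only, we obtain the
following with no further work.

\begin{Th}\label{Th:general}
Let $(a_i)_{i\in\Z^s}$ be a mask whose linear scheme converges, let $q>0$, and
let $S$ be a refinement scheme on a complete metric space $X$ such that
\begin{equation}\label{eqn:dominated}
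d^q(Sx_i,z)\le\sum_{j\in\Z^s}a_{i-2j}\,d^q(x_j,z)
\end{equation}
for all $x\in\ell^\infty(\Z^s,X)$, $i\in\Z^s$ and $z\in X$. Then $S$ converges.
\end{Th}

Several ingredients are borrowed. Lemma~\ref{Le:variance} is the standard
variance inequality, see \cite[Section~4]{Sturm}. The idea of bounding the
distance of two refined points by a double average whose diagonal terms vanish
is retained from \cite[Lemma~9]{Ebner}. That overlapping rows of a stochastic
matrix force contraction is classical \cite{Hajnal}, and stochastic matrices are
an established tool for linear schemes with nonnegative masks \cite{MP,JZ}.
Finally, our construction of the limit imitates the local convex hull property
of such schemes, cf.\ \cite{CDM}.

\section{Metric preliminaries}\label{sec:prelim}

We need one fact about barycenters, and we derive it from the definition of a
Hadamard space.

\begin{Def}
A complete metric space $(X,d)$ is a \emph{Hadamard space} if for any
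$z_0,z_1\in X$ there is $y\in X$ with
\begin{equation}\label{eqn:Hadamard}
d^2(w,y)\le\tfrac12d^2(w,z_0)+\tfrac12d^2(w,z_1)-\tfrac14d^2(z_0,z_1)
\quad\text{for all }w\in X.
\end{equation}
\end{Def}

The choices $w=z_0$ and $w=z_1$, together with the triangle inequality, give
$d(z_0,y)=d(z_1,y)=\frac12d(z_0,z_1)$. We call $y$ the midpoint of $z_0$ and
$z_1$.

\begin{Le}[Variance inequality]\label{Le:variance}
Let $F=\sum_j\lambda_jd^2(x_j,\,\cdot\,)$ be a finite convex combination of
squared distance functions on a Hadamard space $X$. Then $F$ has a unique
minimizer $b$, and
$$d^2(b,z)\le F(z)-F(b)\le F(z)\quad\text{for all }z\in X.$$
\end{Le}

\begin{proof}
Averaging \eqref{eqn:Hadamard} over $w=x_j$ gives
\begin{equation}\label{eqn:F}
F(y)\le\tfrac12F(z_0)+\tfrac12F(z_1)-\tfrac14d^2(z_0,z_1).
\end{equation}
As $F(y)\geq\inf F$, every minimizing sequence is Cauchy, so the continuous
function $F$ has a unique minimizer $b$. Let $c$ be the largest number in
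$[0,1]$ such that $F-F(b)\geq c\,d^2(b,\,\cdot\,)$ on $X$. For any $z$, with $y$
the midpoint of $b$ and $z$, \eqref{eqn:F} yields
$$F(z)-F(b)\geq2\big(F(y)-F(b)\big)+\tfrac12d^2(b,z)
\geq\tfrac{c+1}{2}\,d^2(b,z).$$
Hence $\frac{c+1}2\le c$, that is, $c=1$.
\end{proof}

In particular, the barycentric scheme is well defined, maps bounded data to
bounded data, and satisfies \eqref{eqn:dominated} with $q=2$.

\section{The convergence proof}\label{sec:proof}

Write $|\cdot|$ for the maximum norm on $\R^s$, and fix an integer $r\geq1$ with
$a_i=0$ for $|i|>r$. The \emph{window} at $t\in\R^s$ is
$$W(t)=\{k\in\Z^s: |t-k|\le r\}.$$
It has at most $M=(2r+1)^s$ elements. We measure bounded data by their diameter
on windows,
$$D(x)=\sup_{t\in\R^s}\ \max_{k,\ell\in W(t)}d(x_k,x_\ell)<\infty.$$
Let $\delta$ be the indicator sequence of the origin, and put
$a^{(n)}=\widetilde S^n\delta$ and $p_n(i,k)=a^{(n)}_{i-2^nk}$. A shift of the
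summation index in $a^{(n+1)}=\widetilde Sa^{(n)}$ gives
\begin{equation}\label{eqn:recursion}
p_{n+1}(i,k)=\sum_ja_{i-2j}\,p_n(j,k).
\end{equation}
Throughout this section $S$ is the barycentric scheme on a Hadamard space $X$,
and $x\in\ell^\infty(\Z^s,X)$ is arbitrary.

\begin{Le}\label{Le:window}
Let $n\geq0$, $t\in\R^s$ and $i\in W(2^nt)$. Then $p_n(i,\,\cdot\,)$ is a
probability vector supported in $W(t)$, and
\begin{equation}\label{eqn:window}
d^2(S^nx_i,z)\le\sum_{k\in W(t)}p_n(i,k)\,d^2(x_k,z)\quad\text{for all }z\in X.
\end{equation}
\end{Le}

\begin{proof}
For $n=0$ the vector is the unit mass at $i$, and the claim is clear. Suppose it
holds for $n$, and let $i\in W(2^{n+1}t)$. Every $j$ with $a_{i-2j}>0$ lies in
$W(2^nt)$, because
$$2\,|2^nt-j|\le|2^{n+1}t-i|+|i-2j|\le2r.$$
So \eqref{eqn:recursion} exhibits $p_{n+1}(i,\,\cdot\,)$ as a convex combination
of probability vectors supported in $W(t)$. By Lemma~\ref{Le:variance} and the
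induction hypothesis,
\[
d^2(S^{n+1}x_i,z)\le\sum_ja_{i-2j}\,d^2(S^nx_j,z)
\le\sum_kp_{n+1}(i,k)\,d^2(x_k,z).\qedhere
\]
\end{proof}

\begin{Le}\label{Le:shrink}
If the linear scheme converges, then $D(S^nx)\to0$ as $n\to\infty$.
\end{Le}

\begin{proof}
The hypothesis is used only to see that
$$\omega_n=\sup_{|i-j|\le2r}\big|a^{(n)}_i-a^{(n)}_j\big|\longrightarrow0.$$
Indeed, by Lemma~\ref{Le:window} with $t=2^{-n}i$, the number
$a^{(n)}_i=p_n(i,0)$ vanishes unless $|2^{-n}i|\le r$. Thus only pairs with
$2^{-n}i,2^{-n}j\in[-3r,3r]^s$ contribute to $\omega_n$. On this cube the limit
function $\varphi$ of the data $\delta$ is uniformly continuous, and
$a^{(n)}_i-\varphi(2^{-n}i)\to0$ uniformly in $i$.

Now let $i,j\in W(2^nt)$. The probability vectors $u=p_n(i,\,\cdot\,)$ and
$v=p_n(j,\,\cdot\,)$ are supported in $W(t)$ and satisfy $v_k\geq u_k-\omega_n$.
By the Cauchy--Schwarz inequality,
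$$\sum_ku_kv_k\geq\sum_ku_k^2-\omega_n\geq\frac1M-\omega_n.$$
Apply \eqref{eqn:window} to $i$ with $z=S^nx_j$, and then to $j$ with $z=x_k$.
Since the terms with $k=\ell$ vanish, we get
$$d^2(S^nx_i,S^nx_j)\le\sum_{k,\ell\in W(t)}u_kv_\ell\,d^2(x_k,x_\ell)
\le\Big(1-\sum_ku_kv_k\Big)D(x)^2.$$
As $t$ was arbitrary, $D(S^nx)^2\le(1-\frac1M+\omega_n)D(x)^2$. Hence there are
$N\geq1$ and $\gamma<1$, independent of $x$, with $D(S^nx)\le\gamma D(x)$ for
all $n\geq N$. Iteration gives $D(S^nx)\le\gamma^mD(x)$ whenever $m\geq1$ and
$n\geq mN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
Since $\R$ is a Hadamard space, (ii) implies (i). Assume (i), and set
$f_m(t)=S^mx_{\lfloor2^mt\rfloor}$, where the integer part is taken in each
coordinate. Note that $\lfloor2^mt\rfloor\in W(2^mt)$. For $m\geq n$, apply
Lemma~\ref{Le:window} to $m-n$ refinement steps of the data $S^nx$, with $2^nt$
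in place of $t$ and with $z=S^nx_j$. This gives
\begin{equation}\label{eqn:trap}
d\big(f_m(t),S^nx_j\big)\le D(S^nx)\quad\text{for all }j\in W(2^nt).
\end{equation}
The right hand side tends to zero by Lemma~\ref{Le:shrink}, and three choices in
\eqref{eqn:trap} finish the proof.

Taking $j=\lfloor2^nt\rfloor$ shows that $(f_m(t))_m$ is a Cauchy sequence. Let
$f(t)$ be its limit; then \eqref{eqn:trap} holds with $f$ in place of $f_m$.

Taking $t=2^{-n}j$ now gives \eqref{eqn:converge}.

Finally, if $|t-t'|\le2^{-n-1}$, take for $j$ a lattice point nearest to $2^nt$.
It lies in both $W(2^nt)$ and $W(2^nt')$, so $d(f(t),f(t'))\le2D(S^nx)$.
Therefore $f$ is uniformly continuous.
\end{proof}

\section{Other averages and other spaces}

The proof of Theorem~\ref{Th:main} is complete. We close with one complement to
each of its two implications.

\begin{proof}[Proof of Theorem \ref{Th:general}]
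Section~\ref{sec:proof} uses nothing about $X$ and $S$ except completeness and
\eqref{eqn:dominated} with $q=2$. The value of the exponent plays no role:
replace $d^2$ by $d^q$ and $D(\,\cdot\,)^2$ by $D(\,\cdot\,)^q$ throughout.
\end{proof}

\begin{Rem}
Suppose $X$ is complete, and that for all $y_0,y_1\in X$ and $\lambda\in[0,1]$
a point $y_\lambda$ is given with
$$d(y_\lambda,z)\le(1-\lambda)\,d(y_0,z)+\lambda\,d(y_1,z)
\quad\text{for all }z\in X.$$
Line segments in Banach spaces and geodesics in complete Busemann spaces provide
such points. Write each mean $\sum_ja_{i-2j}x_j$ as a succession of two-point
convex combinations, in any order, and evaluate these in $X$; see \cite{DS} for
schemes of this kind. The resulting scheme satisfies \eqref{eqn:dominated} with
$q=1$, so it converges whenever the linear scheme does.
\end{Rem}

In the opposite direction, any nontrivial Hadamard space can serve as the test
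space in place of $\R$.

\begin{Pro}
If the barycentric scheme converges on one Hadamard space $X$ with at least two
points, then the linear scheme converges.
\end{Pro}

\begin{proof}
Being complete and having midpoints, $X$ contains an isometrically embedded
interval $g:[0,L]\to X$ with $L>0$. The function $\tau(z)=\min\{d(g(0),z),L\}$
is $1$-Lipschitz, and $\tau\circ g$ is the identity. Replacing $z$ by
$g(\tau(z))$ therefore does not increase its distance to any point of the
segment. It follows that barycenters of points of the segment lie on it, so
$S^n(g\circ u)=g\circ\widetilde S^nu$ for every $u:\Z^s\to[0,L]$. If $f$ is the
limit function for $g\circ u$, then $\tau\circ f$ is a limit function for $u$.
All bounded real data reduce to this case by an affine change of values, which
commutes with $\widetilde S$.
\end{proof}

\end{document}
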